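# A Cubic Law for the Windows of the Logistic Map

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper is about how quickly the windows of the logistic map shrink as their period grows. Feigenbaum's law, as presented by Gershenson (2003), answers this for one sequence: along the doubling cascade, the window of period n has size about $n^{-\log_2\delta}=n^{-2.22\ldots}$. We give a bound for every window.

The exponent turns out to be 3. For every prime n, the widest window of period n has width comparable to $n^{-3}$. For almost all integers n, it has width $n^{-3+o(1)}$. As a consequence, the universal constant that replaces δ for an indecomposable window of period p is at least a fixed multiple of $p^3$.

We first show that points close to the critical point move faster with the parameter, relative to their size, than points far from it. Then we compare this gain in speed with the growth of the period. The reader needs the basics of one-dimensional dynamics (de Melo and van Strien, 1993). Deeper results are stated where they are used.

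## 2. Windows

Suppose that the critical point of $ax(1-x)$ has period n. We call a a **superstable** parameter. A **restrictive interval** of period q is a maximal open interval, symmetric about the critical point, whose first q images are disjoint and which the q-th iterate maps into itself. The periods of the restrictive intervals form a chain $1=q_0<q_1<\dots<q_\nu=n$, each dividing the next. We call ν the **depth**. It is at most the number of prime factors of n, counted with multiplicity.

As a increases, the restrictive interval of period n survives until a **crisis**, where the window ends. The **width** of the window will be the distance from its superstable parameter to its crisis.

A window W of depth one and period p contains a copy of itself, which contains another, and so on. Lyubich (1999) proved that the superstable parameters of these copies converge like $\delta_W^{-j}$, and that their restrictive intervals shrink like $|\alpha_W|^{-j}$. The constants are universal. For p=2 they are those of Feigenbaum (1978) and of Coullet and Tresser.

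How do they depend on p? Eckmann, Epstein, and Wittwer (1984) studied windows near a=4, where $\delta_W$ grows exponentially. Near a tangent bifurcation, the intermittency of Pomeau and Manneville (1980) produces much wider windows, whose renormalization limits were studied by Hinkle (2000). Lyubich (2002) proved that all windows shrink exponentially with their depth. To my knowledge, the sharp dependence on the period had not been determined.

**Theorem.** *There is an absolute constant C with the following property. Consider a window of period $n\ge2$ and depth ν. Let λ be the multiplier of its cycle, and let r be the length of its restrictive interval at the superstable parameter. Then, at that parameter,*

$$\left|\frac{d\lambda}{da}\right|\ge C^{-\nu}\,n^3\,r^{-1/10},\qquad \text{width}\le C^{\nu}\,n^{-3}\,r^{1/10}.$$

*Conversely, every $n\ge 2$ is the period of a window of width at least $C^{-1}n^{-3}$.*

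The converse is the familiar intermittency estimate. The new part is that no combinatorics does better, apart from one constant factor per level of depth. That factor cannot be removed, because δ<8. We do not compute C.

Below, c and C are positive absolute constants, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants.

## 3. Logistic map

The logistic map is affinely conjugate to $f(x)=x^2-b$, with $b=a(a-2)/4$. In the coordinate $y=x^2$ it becomes

$$T(y)=(y-b)^2 .$$

We work on [0,B], where $B\le4$ is the larger fixed point of T, and write $y_j=T^j(y_0)$.

The case n=2 only affects constants, so fix a superstable parameter of period $n\ge3$. Then 1<b<2, and all other cycles are repelling.

For a time m, put

$$G=T^{m-1}-b,\qquad F=T^m=G^2,\qquad S_m(y)=\sum_{j=0}^{m-1}\frac1{(T^j)'(y)} .$$

Then $f^m(x)=G(x^2)$ and $\partial_bG=-G'S_m$. For m=n, the multiplier is $2G(0)G'(0)$ to first order in the parameter. Therefore

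$$\frac{d\lambda}{db}=-2Z,\qquad Z=G'(0)^2S_n(0). \tag{1}$$

Our task is to bound Z from below.

On an interval where $G'\ne0$, we use $t=G(y)$ as a coordinate and set

$$h(t)=\frac1{|G'(y)|},\qquad D(y)=y-\frac{F}{F'}=y-\frac{G}{2G'} .$$

Differentiating,

$$F''=2G'^2\Big(1-t\frac{h'}h\Big),\qquad D'=\frac12\Big(1-t\frac{h'}h\Big).$$

Since G has nonpositive Schwarzian derivative, log h is convex. Suppose that $F''\ge0$ at a point where t=X. Changing the sign of G if needed, take X>0. Then

$$\frac{h'}{h}\le\frac1X\quad(t\le X),\qquad D'\ge\frac12\Big(1-\frac tX\Big)\quad(0\le t\le X). \tag{2}$$

Where do we get the sign of $F''$? Call $y_0,\dots,y_m$ an **excursion** if $y_i>\max(y_0,y_m)$ for 0<i<m. We use the following result.

**Convexity theorem** (Smania, 2026, Theorem 5.2, with exponent 2). *Let 1<b<2, and assume that every cycle of T with positive minimum is repelling. If $y_0,\dots,y_m$ is an excursion with $y_0\le y_m$ and $y_m>0$, then $(T^m)''(y_0)>0$.*

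Let

$$\Omega=\{y\in(0,B]:\ T^j(y)\ge y\text{ for all }j\},\qquad I(s)=(-\sqrt s,\sqrt s).$$

The set Ω is compact. If $\beta_*$ is its minimum, then $I(\beta_*)$ is the restrictive interval of period n.

For $s\in\Omega$, the boundary of I(s) never enters I(s). So the first entry map to I(s) sends each of its domains diffeomorphically onto I(s). The same holds for the first return map, except on the **central** domain, which contains 0.

**Lemma 1.** *We have $F''\ge0$ at any point of Ω fixed by $F=T^m$. The same holds at the square of an endpoint of a return domain of I(s), where $s\in\Omega$ and m is the return time.*

*Proof.* In the first case $F=P^k$, where P is the iterate of least period. Smania's theorem gives $P''>0$. If μ is the multiplier of P, then

$$F''=P''\mu^{k-1}\frac{\mu^k-1}{\mu-1}>0,$$

because $|\mu|>1$.

In the second case, an endpoint with square s falls under the first case. Near any other endpoint, the points of the domain start excursions with $y_0<y_m$, and we pass to the limit. ∎

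The next identity is also due to Smania (2026). We include its short proof.

**Lemma 2.** *Let $y_0,\dots,y_m$ be an excursion. For 0<r<m, let i<r be the last earlier time, and let i'>r be the first later time, at which the orbit is below $y_r$. Then*

$$-S_m'(y_0)=\sum_{r=1}^{m-1}K_r\,S_{i'-r}(y_r),\qquad K_r=\frac{(T^{r-i})''(y_i)}{(T^{r-i})'(y_i)^2}>0 .$$

*Proof.* Since $T''/T'^2=1/(2T)$, the chain rule gives

$$-S_m'=\sum_{1\le k\le j<m}\frac1{2y_k}\frac{dy_k}{dy_j}.$$

The intermediate points are distinct. Group the pairs (k,j) by the index r of the smallest of $y_k,\dots,y_j$. The group of r is $i<k\le r\le j<i'$, and its sum factors as stated. The convexity theorem gives $K_r>0$. ∎

## 4. Speeds

For $y\in\Omega$ the series $S_\infty(y)$ converges. It is the velocity of y when b changes and the itinerary is kept. Define the **speed** Q and a weighted version of it:

$$Q(y)=\frac{S_\infty(y)}y,\qquad \Phi(y)=y^{1/10}Q(y).$$

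Smania (2026) uses a quotient of return sums to bound such velocities below by a power of y. We follow that idea, but we need a relative form, which keeps everything gained at earlier scales.

For $y\notin\Omega$, let m be the first time with $y_m<y$. This orbit segment is an excursion, and m is locally constant. So m is constant on each **gap**, that is, on each component of $(0,B)\setminus\Omega$. Both endpoints of a gap are fixed by $F=T^m$. At an endpoint in Ω, summing a geometric series gives

$$Q=S_m/D. \tag{3}$$

**Lemma 3.** *On a gap (u,v) with u>0, the map F is convex, D is positive, and $D(v)/D(u)\ge(v/u)^{1/10}$. On the gap $(0,\beta_*)$ we have $D(\beta_*)\ge\beta_*/5$.*

*Proof.* The map G is monotone on the gap. It must vanish there, since otherwise F would be increasing with $F'(u)\le1$. Hence $F'(u)<-1$ and $u<D(u)<2u$.

By Lemma 1, estimate (2) holds on each side of the zero of G. This gives convexity. On each side, both $h(t)e^{-t/X}$ and $1-t/X$ are nonincreasing. Chebyshev's integral inequality, with weight $e^{t/X}$, gives

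$$\int D'\,dy\ \ge\ \frac12\int_0^X\Big(1-\frac tX\Big)h\,dt\ \ge\ \frac{e-2}{2(e-1)}\int_0^Xh\,dt\ \ge\ \frac15\int dy .$$

So

$$\frac{D(v)}{D(u)}\ge1+\frac{1}{10}\Big(\frac vu-1\Big)\ge\Big(\frac vu\Big)^{1/10}.$$

On $(0,\beta_*)$ we have G(0)=D(0)=0, and we use one side only. ∎

**Lemma 4.** *Φ is positive and nonincreasing on Ω. On every gap, $S_m$ is positive and nonincreasing.*

*Proof.* Call $s\in\Omega$ good if Q>0 on $\Omega\cap[s,B]$. The point B is good, and in fact $Q(B)\ge1/4$.

Let s be good. We prove the second claim for the gaps (u,v) with $v\ge s$, by induction on m. The points $y_r$ of Lemma 2 have shorter return times, so they lie in other gaps, to the right. Hence $S_m'\le0$, and $S_m\ge Q(v)D(v)>0$. If u>0, then (3) and Lemma 3 give $\Phi(u)\ge\Phi(v)$.

The function Φ is continuous on Ω, and Φ(Ω) has measure zero (see the Appendix). Extend Φ linearly over the gaps in [s,B]. Suppose that $\Phi(y')<\Phi(y'')$ with $s\le y'<y''$. Choose a value between them that is not in Φ(Ω). The last point of $[y',y'']$ where Φ takes this value lies in a gap. But Φ is nonincreasing on that gap, a contradiction. So Φ is nonincreasing on [s,B].

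The good points form a closed set, since $\Phi\ge\Phi(B)$ on them. If a good point is the right end of a gap with u>0, then u is good. If a good point is approached by Ω from the left, then nearby points are good by continuity. So the smallest good point is $\beta_*$. ∎

## 5. Nests

Let $I(\beta)\supset J=I(\beta')$ be consecutive restrictive intervals, with periods q and pq, and assume $p\ge3$. We want to compare $Q(\beta')/Q(\beta)$ with p.

Rescale so that β=1. This preserves (2), and also the ratios of values of Q and of Φ. Put

$$g=f^q,\qquad L=1+\log(1/\beta').$$

Let $s_0$ be the square of the orientation-reversing fixed point of g. The **principal nest** is defined by letting $I(s_{j+1})$ be the central return domain of $I(s_j)$. All the $s_j$ belong to Ω, and all these intervals contain J.

Level j is **non-central** if the first return of 0 to $I(s_j)$ misses $I(s_{j+1})$. Level 0, and each level following a non-central one, is a **top**. The levels from one top to the next form a **cascade**. There are finitely many tops, say l. The critical cycle meets the last of them only at 0. Let $k_1,\dots,k_{l-1}$ be the lengths of the finite cascades.

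We use two known facts.

**Real bounds and decay of geometry.** *There are absolute constants C and θ<1 such that the following hold.*

1. *On every restrictive interval, the return map is $G(x^2)$, where G has distortion at most C.*
2. *If $s_j$ is the r-th top, then $s_{j+1}\le\theta^rs_j$. The first entry map of g to $I(s_j)$ has distortion at most C on the domain containing g(0).*

The first is Sullivan's bound (de Melo and van Strien, 1993, Chapter VI). The second combines the bounds of Martens (1994) with the decay of geometry of Lyubich (1994, 1997). The decay constants depend only on a priori bounds for g. These are absolute for renormalizations of real quadratic maps (Levin and van Strien, 1998; Lyubich and Yampolsky, 1997).

Multiplying the ratios in the second fact gives

$$l\lesssim\sqrt L. \tag{4}$$

At a top, the entry domain containing g(0) has length between $|g(J)|\gtrsim\beta'$ and 2. So the central branch $R(x)=G(x^2)$ has G of bounded distortion, with $e^{-CL}\le|G'|\le e^{CL}$. Consequently

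$$|R(V)|\ge e^{-CL}|V| \tag{5}$$

for every interval V in the central domain that contains J or is disjoint from J.

**Lemma 5.** *A composition of N non-central branches of the return map to $I(s_j)$ has derivative at least $e^{-CL}(6/5)^N$ in absolute value.*

*Proof.* Write $s=s_j=X^2$, and consider one branch $R(x)=G(x^2)$. Lemma 1 at both ends gives $|h'/h|\le1/X$ on [−X,X].

The point $y=x^2$ cuts the domain of G into pieces of lengths $\ell_+$ and $\ell_-$, with

$$\ell_\pm\ge h(t)X\big(1-e^{-(1\pm t/X)}\big).$$

By convexity, $z/(1-e^{-z})\le1+2z/3$ on [0,2]. Hence $\ell_+\ell_-\ge\frac9{25}h^2(s-t^2)$. Also $X^2\ge\ell_++\ell_-\ge\frac45hX$, so $\ell_++\ell_-\ge\frac{16}{25}h^2$.

The domain of G lies in $[\beta',s]$. Therefore

$$y\,(s+\beta'-y)\ \ge\ \ell_+\ell_-+\beta'(\ell_++\ell_-)\ \ge\ \tfrac9{25}h^2(s+\beta'-t^2).$$

Since $|R'|=2|x|/h$, this says that R expands the metric $|dx|/\sqrt{s+\beta'-x^2}$ by at least 6/5. The density of this metric varies by a factor at most $e^{CL}$. ∎

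Inside a cascade of length k, we denote the levels by $\sigma_0>\sigma_1>\dots>\sigma_k$, starting at its top. With $F=G^2$ its central branch,

$$F(\sigma_j)=\sigma_{j-1},\qquad \sigma_k\le F(0)<\sigma_{k-1},\qquad \sigma_1\le\theta\sigma_0 .$$

Put $d_j=\sigma_{j-1}-\sigma_j$. By (2), F is increasing and convex on $[\sigma_k,\sigma_1]$. Comparing derivatives with chords gives

$$F'(\sigma_{j+1})\le\frac{d_j}{d_{j+1}}\le F'(\sigma_j)\qquad(1\le j<k). \tag{6}$$

We can now see that only long cascades can make the period large without making J small.

**Lemma 6.** $\ p\le(CL^2)^{2l}\,k_1\cdots k_{l-1}$.

*Proof.* For an interval U of the nest, let $e^{1-\omega(U)}$ be the length of the shortest return domain of U that meets the critical cycle. At the last top, $\omega\lesssim L$.

We move outwards in steps $U'\subset U$. At each step we show that $\omega(U)\le\omega(U')+CL$. We also count the visits of the cycle to U between consecutive visits to U'.

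Let V be a return domain of U' that meets the cycle. Let R be the central branch of the current cascade, and let E be the entry domain of U' containing R(V). We allow E=U'. By (5), $|E|\ge e^{-CL}|V|$.

*Step from $U'=I(\sigma_1)$ to $U=I(\sigma_0)$.* Until E enters U', its returns to U use non-central branches. By Lemma 5 there are at most $C(\omega(U')+L)$ of them. All these images of E have length at least $e^{-CL}|E|$, and each lies in the return domain being visited. This bounds ω(U).

*Step from $U'=I(\sigma_k)$ to $U=I(\sigma_1)$, when $k\ge2$.* The visits of E to U come in passages of fewer than k steps. In each passage, R moves it outwards one level at a time.

The map from the start of one passage to the start of the next, or to the entry into U', extends to a diffeomorphism from a subinterval of U onto $I(\sigma_0)$. By the real Schwarz lemma, it expands the hyperbolic metric of $I(\sigma_0)$ by at least $\theta^{-1/2}$. On U this metric is comparable to a multiple of the Euclidean one. So there are at most $C(\omega(U')+L)$ passages, and each starts with an interval of length $\gtrsim|E|$.

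Only the last visit of a passage lies in a non-central return domain of U. On $[\sigma_{j+1},\sigma_j]$, (6) gives $F'\ge d_{j+1}/d_{j+2}$ if $j\le k-2$. If $j=k-1$, we have $F'\ge e^{-CL}$. The product of these bounds telescopes. When it is nonempty, its numerator is $d_3\ge d_1/(\max F')^2\ge e^{-CL}$. So the derivative from the start of a passage to its last visit is at least $e^{-CL}$. Changing from y to x costs another such factor. This again bounds ω(U).

There are fewer than 2l steps, so $\omega\lesssim lL\lesssim L^2$ throughout. The two kinds of step contribute factors $CL^2$ and $CkL^2$.

It remains to count the iterates of g between visits to $I(s_0)$. Let $H=T^q$. The interval $(s_0,1)$ is a gap, so H is convex there. Since $|H'|\asymp\sqrt H$ and $|H'(s_0)|>1$, we have $s_0\gtrsim1$. The other preimage s' of $s_0$ then satisfies $s'-s_0\gtrsim1$.

Points of $(s_0,s')$ enter $[0,s_0)$ at once. On [s',1], convexity gives $1-H(y)\ge(1+c)(1-y)$. The interval $H([0,\beta'))$ has length $\gtrsim\beta'$, and its points enter $[0,s_0)$ together. So H(0) enters within CL steps. Any other H(y) with $y<s_0$ is smaller and enters no later.

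Multiplying the counts proves the lemma. ∎

## 6. Intermittency

What does a long cascade give back in speed? Call a cascade **long** if $k\ge C_1L$, where $C_1$ is a large absolute constant.

**Lemma 7.** *For a long cascade, $\Phi(\sigma_k)\gtrsim k^3\,\Phi(\sigma_0)$.*

*Proof.* Choose the sign of G so that $G(\sigma_1)=X=\sqrt{\sigma_0}$.

*G does not vanish on $[0,\sigma_1]$.* Suppose G(Y)=0. Then D(Y)=Y, and (2) gives $D'\ge c$ on $[Y,\sigma_2]$. So on $[\sigma_k,\sigma_2]$ we have $D\ge cy$ and

$$F'=\frac F{y-D}\ge\frac1{1-c}.$$

Hence $d_k\le(1-c)^{k-2}$. But $F([0,\beta'))$ lies in $[\sigma_k,\sigma_{k-1}]$, so $d_k\ge e^{-CL}$. This gives $k\lesssim L$, which is excluded.

*Normalization.* Rescale again so that G'(0)=1. Now $\sigma_0\le e^{CL}$, G>0, and $G'\asymp1$.

The inverse of G extends to (−X,X), so Koebe's estimate gives $h'/h\ge-2/(t+X)$. Together with (2), this shows that $0\le F''\lesssim1$ on $[0,\sigma_1]$, and that $F''\gtrsim1$ on $[0,\sigma_2]$.

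Let z=F(0) and $\varphi(y)=F(y)-y$. Then φ>0 on $[0,\sigma_1]$, and $d_j=\varphi(\sigma_j)$.

Since $F'\lesssim\sqrt{\sigma_0}$ and $z<\sigma_1$, we have $\sigma_0\le\sigma_1(1+C\sqrt{\sigma_0})$. With $\sigma_1\le\theta\sigma_0$, this gives $\sigma_0\gtrsim1$ and $d_1\gtrsim1$. Next, $\sqrt{\sigma_0}\le\sqrt{\sigma_1}+C\sigma_1$ gives $\sigma_1\gtrsim1$.

Either $\sqrt z>\sigma_1$, or $\sqrt z<F(\sqrt z)\lesssim z$. In both cases $z\gtrsim1$. Finally, $\sigma_k\le z$ and convexity give

$$d_k\ge z+(2\sqrt z-1)\sigma_k\ge\min(z,2z^{3/2})\gtrsim1 .$$

*Most steps are short.* If y' minimizes φ on $[0,\sigma_2]$, then $\varphi(y)\gtrsim(y-y')^2$ there. Fix $0<\xi\le1$, and count the $j\ge2$ with $d_j>\xi$.

At most $2\xi^{-1/2}+1$ of these $\sigma_j$ lie within $\sqrt\xi$ of y'. At most $C2^{-i}\xi^{-1/2}+2$ lie at distance between $2^i\sqrt\xi$ and $2^{i+1}\sqrt\xi$. Summing over i, there are at most $C(\xi^{-1/2}+L)$ in all.

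Take $\xi=(4C/k)^2$. If $C_1$ is large, then ξ is as small as we wish, and

$$d_j\le\xi\asymp k^{-2}\quad\text{for at least }k/2\text{ indices }j. \tag{7}$$

*A lower bound for the branch sum.* Since $\varphi\gtrsim1$ at both ends of $[0,\sigma_1]$, it has an interior minimum $y_*$. There $\varphi\le\xi$ and F'=1. Since $F'\asymp\sqrt F$, we get $F(y_*)\asymp1$. Hence $y_*$, z and $\sigma_k$ are all $\lesssim1$.

Let $c_0\le1$ be an absolute lower bound for $d_1$. Let i be the largest index with $\sigma_i>y_*$ and $d_i\ge c_0$.

If i<k, then either $\sigma_{i+1}\le y_*$ or $F(\sigma_{i+1})<\sigma_{i+1}+1$. As $F(y)\gtrsim y^2$, both cases give $\sigma_{i+1}\lesssim1$. Thus $\sigma_i,\sigma_{i-1}\lesssim1$, and this also holds if i=k. On the other hand, $F''\lesssim1$ gives $\sigma_i-y_*\gtrsim1$.

On $[y_*,\sigma_i]$, estimate (2) gives

$$D'\ge\tfrac12\big(1-G/G(\sigma_i)\big)\gtrsim\sigma_i-y .$$

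Since $D(y_*)\ge-\xi$, it follows that $D(\sigma_i)\gtrsim1$.

Let m be the time of the branch, so that $F=T^m$. Then

$$S_\infty(\sigma_j)=S_m(\sigma_j)+\frac{S_\infty(\sigma_{j-1})}{F'(\sigma_j)}. \tag{8}$$

By Lemma 4, $Q(\sigma_i)\ge Q(\sigma_{i-1})$. So (8) yields

$$S_m(\sigma_i)\ge Q(\sigma_{i-1})D(\sigma_i)\gtrsim Q(\sigma_{i-1}).$$

*The gain.* By Lemmas 2 and 4, $S_m$ is nonincreasing on $[0,\sigma_1]$. Iterating (8) and using (6),

$$S_\infty(\sigma_k)\ \ge\ S_m(\sigma_i)\,d_k\sum_{j=i}^k\frac1{d_j}.$$

All the indices in (7) exceed i, because φ increases to the right of $y_*$. So the last sum is $\gtrsim k^3$. Since $\sigma_k,\sigma_{i-1}\lesssim1$, we conclude that

$$\Phi(\sigma_k)\gtrsim k^3\Phi(\sigma_{i-1})\ge k^3\Phi(\sigma_0).\qquad∎$$

The same mechanism shows that the cube is the best possible power. We look just before the window of period 3.

**Lemma 8.** *For every large n, there is a superstable parameter of period n with $Z\lesssim n^3$.*

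*Proof.* Period 3 is born at b=7/4. Fix $b_1<7/4$ close to it, and let $b\in[b_1,7/4]$. Put $F=T^3$ and $Y=b-\sqrt b$.

We have F(0)>0, F'>0 on [0,Y), and $F(Y)=b^2$. For b<7/4, F(y)>y on [0,Y]. For b=7/4, F has exactly one fixed point there.

The points
$$z_1=b,\qquad z_2=Y,\qquad z_3=b-\sqrt Y$$
reach 0 in 1, 2, and 3 steps. Write n=3k+i with $1\le i\le3$, and extend F by the constant $b^2$ beyond Y.

For large k, the continuous function $F^k(0)-z_i$ is positive at $b_1$ and negative at 7/4. At a zero of it, the extension is not used, and the critical point has period n.

Let $u_j=F^j(0)$, and let $\varepsilon=\min_{[0,Y]}(F(y)-y)$. We claim that $\varepsilon\gtrsim k^{-2}$, and may assume ε is small. Then the minimum is interior, and $F(y)-y\lesssim\varepsilon$ within distance $\sqrt\varepsilon$ of it. The orbit must cross this region, so $k\gtrsim\varepsilon^{-1/2}$.

The intervals $[u_j,u_{j+1}]$ have disjoint interiors, and log F' is uniformly Lipschitz on $[0,u_{k-1}]$. Bounded distortion gives

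$$(F^{k-j})'(u_j)\lesssim\frac1{u_{j+1}-u_j}\lesssim k^2,\qquad (F^k)'(0)\lesssim1 .$$

So, for the time n, we have $|G'(0)|\lesssim1$ and $|\partial_bG(0)|\lesssim k^3$. Their product is Z. ∎

## 7. Universality

We can now put the pieces together.

*Proof of the Theorem.* Consider consecutive restrictive intervals with $p\ge3$. Let Π be the product of the lengths of the long cascades. Lemmas 4 and 7 give the first inequality below, and Lemma 6 gives the second:

$$\frac{Q(\beta')}{Q(\beta)}\ge e^{(L-1)/10}\,c^{\,l}\,\Pi^3,\qquad p\le(CL)^{5l}\,\Pi .$$

By (4), the total loss $c^{-l}(CL)^{15l}$ is at most $\exp\big(C\sqrt L\log(CL)\big)\lesssim e^{L/20}$. Therefore

$$\frac{Q(\beta')}{Q(\beta)}\ \ge\ c\,p^3\Big(\frac\beta{\beta'}\Big)^{1/20}.$$

For p=2, this follows directly from Lemma 4. Multiplying over the ν levels,

$$Q(\beta_*)\ge c^{\nu}n^3\beta_*^{-1/20}.$$

By (3) and Lemmas 3 and 4,

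$$S_n(0)\ge S_n(\beta_*)\ge\beta_*Q(\beta_*)/5 .$$

The real bounds give $G'(0)^2\beta_*\asymp1$. So $Z\gtrsim Q(\beta_*)$. Since $r\asymp\sqrt{\beta_*}$ and $db/da\asymp1$, equation (1) proves the bound on $d\lambda/da$.

To pass to widths, we use two known results.

- The multiplier maps each hyperbolic component conformally onto the unit disk (Douady and Hubbard, 1984–85).
- Straightening maps the part of a window corresponding to $[-2,1/4-\epsilon]$ onto that interval quasisymmetrically, with a constant that depends only on ε (Lyubich, 2002).

By the first result and Koebe's theorems, the parameter with λ=−1/2 is at distance $\asymp1/Z$ from the superstable one. Straightening sends the superstable parameter, this parameter, and the crisis to 0, −5/16, and −2. So the width is $\asymp1/Z$.

This proves the upper bound on the width. Lemma 8 gives the converse for large n. Every period occurs, so the remaining n only change C. ∎

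**Corollary 1.** *Let w(n) be the largest width of a window of period n. Then $w(n)\asymp n^{-3}$ for prime n. Along a set of integers of density one, $w(n)=n^{-3+o(1)}$.*

*Proof.* For prime n, the depth is one. By the Hardy–Ramanujan theorem, almost all n have $O(\log\log n)$ prime factors. ∎

**Corollary 2.** *For every window W of depth one and period p,*

$$\delta_W\ \ge\ \max\big(p,\ C^{-1}p^3\,|\alpha_W|^{1/10}\big).$$

*Proof.* The j-th copy of W has period $n=p^j$ and depth j. The limit parameter lies between its superstable parameter and its crisis. So its width is at least a constant multiple of $\delta_W^{-j}$. Applying the Theorem and taking j-th roots gives the second bound.

For the first bound, apply Lemma 2 on $(0,\beta_*)$. The orbit visits the restrictive interval of period p exactly n/p times. Each such visit is below the smaller fixed point of T, and the next point $y_r$ lies between the two fixed points. Its term in Lemma 2 is $1/(2y_r)\ge1/8$. All other terms are positive.

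Hence $S_n(0)\ge\beta_*n/(8p)$, and $Z\gtrsim p^{j-1}$. Taking j-th roots gives $\delta_W\ge p$. ∎

These constants are universal, so Corollary 2 applies to every family in the universality class of the logistic map. In particular, $\delta_W$ exceeds Feigenbaum's δ=4.669… whenever $p\ge5$. The two other windows of depth one, with periods 3 and 4, have the known numerical values $\delta_W\approx55.2$ and $\delta_W\approx981.6$, which we do not rederive. Granting these two values, period doubling has the smallest constant of all.

## 8. Further reading

- de Melo, W. and van Strien, S. (1993). *One-Dimensional Dynamics*. Springer.
- Douady, A. and Hubbard, J. H. (1984–85). *Étude dynamique des polynômes complexes*. Publ. Math. d'Orsay.
- Eckmann, J.-P., Epstein, H., and Wittwer, P. (1984). Fixed points of Feigenbaum's type for the equation $f^p(\lambda x)\equiv\lambda f(x)$. *Comm. Math. Phys.* 93.
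- Feigenbaum, M. J. (1978). Quantitative universality for a class of nonlinear transformations. *J. Stat. Phys.* 19.
- Gershenson, C. (2003). Introduction to Chaos in Deterministic Systems. arXiv.
- Hinkle, B. (2000). Parabolic limits of renormalization. *Ergodic Theory Dynam. Systems* 20.
- Levin, G. and van Strien, S. (1998). Local connectivity of the Julia set of real polynomials. *Ann. of Math.* 147.
- Lyubich, M. (1994). Combinatorics, geometry and attractors of quasi-quadratic maps. *Ann. of Math.* 140.
- Lyubich, M. (1997). Dynamics of quadratic polynomials, I–II. *Acta Math.* 178.
- Lyubich, M. (1999). Feigenbaum–Coullet–Tresser universality and Milnor's hairiness conjecture. *Ann. of Math.* 149.
- Lyubich, M. (2002). Almost every real quadratic map is either regular or stochastic. *Ann. of Math.* 156.
- Lyubich, M. and Yampolsky, M. (1997). Dynamics of quadratic polynomials: complex bounds for real maps. *Ann. Inst. Fourier* 47.
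- Martens, M. (1994). Distortion results and invariant Cantor sets of unimodal maps. *Ergodic Theory Dynam. Systems* 14.
- Pomeau, Y. and Manneville, P. (1980). Intermittent transition to turbulence in dissipative dynamical systems. *Comm. Math. Phys.* 74.
- Smania, D. (2026). Monotonicity of entropy and density of hyperbolicity for $|x|^\ell+c$ with real critical order $\ell>1$. arXiv:2612.28929.

## 9. Appendix

Here we check that Φ is continuous on Ω and that Φ(Ω) has measure zero. Only these qualitative facts are used, so the constants in this section may depend on b.

Let $E_m$ be the set of y with $y_0,\dots,y_m\in[\beta_*,B]$. It contains Ω. The map T is hyperbolic, so Mañé's theorem and its standard consequences apply (de Melo and van Strien, 1993, Chapter III):

- $|(T^m)'|$ grows exponentially on $E_m$.
- $T^m$ has bounded distortion on each component of $E_m$.
- The total length of $E_m$ decays exponentially.

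The first property shows that $S_\infty$ converges uniformly on Ω, which gives continuity.

Let I be a nondegenerate component of $E_m$. The endpoints of $T^m(I)$ belong to the finite set formed by B and the orbit of $\beta_*$. So $1/|(T^m)'|\lesssim|I|$ on I, and the tail of $S_\infty$ after time m is $O(|I|)$ on $I\cap\Omega$.

For $j\le m$, the term $1/(T^j)'$ varies on I by at most $C|T^j(I)|/|(T^j)'|\lesssim|I|$. So Φ varies by $O(m|I|)$ on $I\cap\Omega$.

Summing over the components, Φ(Ω) has measure $O(m|E_m|)$, which tends to zero. ∎
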